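\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Babai--Wilmes bound without clique geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page, self-contained proof of the bound of Babai and Wilmes
(2015) on the number $\lambda$ of triangles through an edge of a
distance-regular or, more generally, sub-amply regular graph. The original
proof rests on Metsch's theorem (1991) on partitioning the edges into large
cliques. The present proof constructs no cliques. It counts pairs of edges
that single out a vertex, and yields the stronger inequality
$(\lambda+1)^2<2n+4k(\mu-1)$ unless the graph is a disjoint union of cliques.
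Here $n$ is the number of vertices, $k$ is the degree, and vertices at distance
two share at most $\mu$ neighbors. The coefficient of $n$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a $k$-regular graph with $n$ vertices in which every edge lies in
exactly $\lambda$ triangles. If no pair of vertices at distance two shares more
than $\mu$ neighbors, then $G$ is \emph{sub-amply regular} with parameters
$(n,k,\lambda,\mu)$. This class contains the amply regular graphs, and with
them the distance-regular and the strongly regular graphs~\cite{bcn}. Our
subject is the main theorem of~\cite{bw}.

\begin{theorem}[{Babai, Wilmes~\cite[Theorem 1.1]{bw}}]\label{thm:bw}
Unless it is a disjoint union of cliques, a sub-amply regular graph with
parameters $(n,k,\lambda,\mu)$ satisfies
\begin{equation}\label{eq:bw}
\lambda+1<\max\left\{4\sqrt{2n},\
   \frac{6}{\sqrt{13}-1}\sqrt{k(\mu-1)}\right\}.
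\end{equation}
\end{theorem}

For strongly regular graphs, this sharpened estimates of
Spielman~\cite{spielman} and Pyber~\cite{pyber} over part of the range of
degrees, and it entered the analysis of the isomorphism test of Babai, Chen,
Sun, Teng, and Wilmes~\cite{bcstw}. We obtain it from the following inequality,
which we prove by a direct count.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:bw},
\begin{equation}\label{eq:main}
(\lambda+1)^2<2n+4k(\mu-1).
\end{equation}
\end{theorem}

\subsection{Clique geometry}
A \emph{clique geometry} is a family of maximal cliques that covers each edge
exactly once. Babai and Wilmes deduce Theorem~\ref{thm:bw} by counting
incidences in the geometry supplied by the next result. We quote it for
comparison only.

\begin{theorem}[{Metsch~\cite{metsch}; see~\cite[Corollary 1.4 and
Section 2]{bw}}]\label{thm:metsch}
A sub-amply regular graph with $(\lambda+1)^2>(3k+\lambda+1)(\mu-1)$ has a
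clique geometry whose members have more than $(\lambda+1)/2$ vertices each.
\end{theorem}

When $k\mu=o(\lambda^2)$, Babai and Wilmes also give a shorter construction of
the geometry~\cite[Section 3]{bw}, starting from an edge count of Spielman.
Liao, Wang, Yu, and Cai~\cite{lwyc} carry out this construction with explicit
constants for particular parameter sets. Dbouk, Germany, Mouawad, and
Najem~\cite[Section 8]{dgmn} adapt the incidence count to families of large
cliques that may leave some edges uncovered. Every earlier route to
Theorem~\ref{thm:bw} that we know of begins by finding large cliques.

\subsection{Identifying a vertex by two edges}
Our model is a familiar observation (see, e.g.,~\cite[Section 2.8]{kivva}). In
a clique geometry with at most $R$ cliques through each vertex, nonadjacent
vertices $u,w$ have at most $R^2$ common neighbors, because a clique through
$u$ and a clique through $w$ meet at most once.

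The new point is that two \emph{edges} $ua$ and $wb$ can do the work of the two
cliques. When $\mu$ is small, the triangles on these edges cover about
$2\lambda$ vertices. Two vertices share only about $\lambda$ neighbors at most,
so no more than one vertex is adjacent to nearly all of this set. We show that
each common neighbor of $u$ and $w$ is singled out in this way by at least
$(\lambda+1)^2-4k(\mu-1)$ of the $k^2$ pairs of edges. So if $\lambda$ is large
then common neighbors are few, and this forces $n$ to be large.

The argument has the shape of the sphere-packing bound for codes. The edge
count in the last paragraph of the proof of Lemma~\ref{lem:identify} is
Spielman's~\cite[Lemma 17]{spielman}, and the idea of following it by an
averaging step comes from~\cite[Lemmas 3.1 and 3.2]{bw}. The two
inequalities~\eqref{eq:standard} are standard (cf.~\cite[Chapter 1]{bcn}). All
of these are proved where they are used.

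Section~\ref{sec:proof} contains the complete proofs of Theorems~\ref{thm:main}
and~\ref{thm:bw}. In Section~\ref{sec:srg} we specialize to strongly regular
graphs and examine the constants, and in Section~\ref{sec:compare} we compare
the argument with the earlier ones.

\section{Proof of the bound on $\lambda$}\label{sec:proof}

Let $G$ be as in Theorem~\ref{thm:bw}, and put $\ell=\lambda+1$. We denote the
open and closed neighborhoods of a vertex $v$ by $N(v)$ and $N^+(v)$.

Some component of $G$ is not complete, so there are vertices $u,w$ at distance
two. Choose them so that $M=N(u)\cap N(w)$ is as large as possible. Replacing
$\mu$ by $|M|$ preserves the hypotheses and can only strengthen the conclusions
of both theorems, so we assume throughout this section that $|M|=\mu\ge1$.

For $a\in N(u)$ and $b\in N(w)$, let
\[
T(a,b)=\bigl(N^+(u)\cap N^+(a)\bigr)\cup\bigl(N^+(w)\cap N^+(b)\bigr).
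\]
This is a union of two sets of size $\lambda+2$ whose intersection lies in
$N^+(u)\cap N^+(w)=M$. Therefore
\begin{equation}\label{eq:T}
|T(a,b)|\ge 2(\lambda+2)-\mu.
\end{equation}

\begin{lemma}[Identification Lemma]\label{lem:identify}
We have $\ell^2-4k(\mu-1)\le k^2/\mu$.
\end{lemma}

\begin{proof}
We may assume $\ell^2>k(\mu-1)$, since otherwise the left side is not positive.
Then $d:=\lambda+2-\mu$ satisfies
\begin{equation}\label{eq:d}
kd=k\ell-k(\mu-1)>\ell(k-\ell)\ge0.
\end{equation}
In particular $\mu<\lambda+2$, so $|N^+(x)\cap N^+(y)|\le\lambda+2$ for all
distinct vertices $x,y$, adjacent or not.

Say that a pair $(a,b)\in N(u)\times N(w)$ \emph{identifies} the vertex $x$ if
\[
|T(a,b)\setminus N^+(x)|<d/2.
\]
If $(a,b)$ identifies both $x$ and $y$, then
$|N^+(x)\cap N^+(y)|>|T(a,b)|-d\ge\lambda+2$ by~\eqref{eq:T}, and so $x=y$.
There are $k^2$ pairs, so it suffices to show that each of the $\mu$ vertices
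of $M$ is identified by at least $\ell^2-4k(\mu-1)$ of them.

Fix $x\in M$. The sets $A=N(u)\cap N^+(x)$ and $B=N(w)\cap N^+(x)$ have $\ell$
elements each. Every $z\in N(u)\setminus A$ is at distance two from $x$, and
its neighbors in $A$ are common neighbors of $z$ and $x$ other than $u$. So at
most $(k-\ell)(\mu-1)$ edges join $A$ to $N(u)\setminus A$, and the same bound
holds for $B$ and $N(w)\setminus B$. For $(a,b)\in A\times B$ we have
$u,w,a,b\in N^+(x)$, so each element of $T(a,b)\setminus N^+(x)$ is a neighbor
of $a$ in $N(u)\setminus A$ or a neighbor of $b$ in $N(w)\setminus B$. Summing
and using~\eqref{eq:d},
\[
\sum_{(a,b)\in A\times B}|T(a,b)\setminus N^+(x)|
  \le 2\ell(k-\ell)(\mu-1)\le 2kd(\mu-1).
\]
A pair that fails to identify $x$ contributes at least $d/2$ to this sum. Hence
at most $4k(\mu-1)$ of the $\ell^2$ pairs in $A\times B$ fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
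By Lemma~\ref{lem:identify}, we only need $k^2<2n\mu$. We have
\begin{equation}\label{eq:standard}
k\le 2(k-\ell)+\mu-1
\qquad\text{and}\qquad
k(k-\ell)\le(n-k-1)\mu.
\end{equation}
The first is a rearrangement of $k+1\ge2(\lambda+2)-\mu$, which follows
from~\eqref{eq:T} because $T(x,x)\subseteq N^+(x)$ for $x\in M$. The second
counts the edges between $N(u)$ and the complement of $N^+(u)$ from both ends.
Multiplying the first by $k$ and applying the second gives
\[
k^2\le 2(n-k-1)\mu+k(\mu-1)<2n\mu. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Let $Q$ be the right side of~\eqref{eq:bw}. Since
$\bigl(6/(\sqrt{13}-1)\bigr)^2=(7+\sqrt{13})/2>5$, Theorem~\ref{thm:main} gives
\[
(\lambda+1)^2<2n+4k(\mu-1)\le\frac{Q^2}{16}+\frac{4Q^2}{5}<Q^2. \qedhere
\]
\end{proof}

\section{The bound for strongly regular graphs}\label{sec:srg}

A sub-amply regular graph is \emph{strongly regular} if every pair of distinct
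nonadjacent vertices shares exactly $\mu$ neighbors.

\subsection{Bound in terms of $n$ and $k$}
For these graphs we can eliminate $\mu$ from~\eqref{eq:main}. The result is an
explicit form of the estimate that is compared with those of Spielman and Pyber
in~\cite[Section 5]{bw}.

\begin{corollary}
If a strongly regular graph with $k\le(n-1)/2$ is not a disjoint union of
cliques, then $(\lambda+1)^2<2n+8k^3/n$.
\end{corollary}

\begin{proof}
The second count in~\eqref{eq:standard} is now an equality, so
$\mu\le 2k(k-1)/(n-1)\le2k^2/n$. Substitute this into~\eqref{eq:main}.
\end{proof}

\subsection{Tightness}\label{subsec:tight}
For $v\ge4$, the line graph of $K_v$ is strongly regular with parameters
$\bigl(\binom v2,\,2(v-2),\,v-2,\,4\bigr)$. As $v\to\infty$ we have
$(\lambda+1)^2/n\to2$ and $k(\mu-1)/n\to0$. So the coefficient of $n$
in~\eqref{eq:main} cannot be lowered, whatever constant is placed in front of
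$k(\mu-1)$.

For even $n\ge4$, the complement of a perfect matching has parameters
$(n,n-2,n-4,n-2)$. Letting $n\to\infty$ shows that the coefficient of
$k(\mu-1)$ cannot be taken below $1$.

\section{Comparison of proofs}\label{sec:compare}

The proof of Theorem~\ref{thm:bw} in~\cite{bw} imports Metsch's theorem,
chooses its auxiliary parameter so as to obtain Theorem~\ref{thm:metsch},
proves an incidence lemma, and treats three ranges of the parameters.

The shortest self-contained route that we can assemble from the literature
replaces Metsch's theorem by a quantitative version of~\cite[Section 3]{bw}. It
begins with Spielman's edge count and an averaging step. One must then extract
a large clique through each edge, pass to maximal cliques, prove that two large
maximal cliques cannot share an edge, bound the number of cliques through a
vertex from both sides, and count incidences over the whole graph.

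Section~\ref{sec:proof} keeps the edge count and the averaging. In place of the
remaining steps it uses the remark that a pair identifies at most one vertex,
which is inclusion--exclusion, and the textbook
inequalities~\eqref{eq:standard}. Apart from the second of these, the whole
argument takes place in the closed neighborhoods of two fixed vertices.

\section{Conclusion and open problems}

The Babai--Wilmes bound, in its full generality and with smaller constants,
follows from counting pairs of edges at two vertices. The argument does not
produce a clique geometry, so it does not replace the structural results
of~\cite{bw} and~\cite{metsch}. The smaller constants are a by-product, and we
do not claim that they are beyond the reach of the geometric method.

We have not determined the infimum of the constants $c$ for which
$(\lambda+1)^2<2n+ck(\mu-1)$ holds for all graphs in Theorem~\ref{thm:bw}. By
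Theorem~\ref{thm:main} and Section~\ref{subsec:tight}, it lies between $1$
and~$4$.

\end{document}
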